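\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$\mathbf 1$-complemented subspaces of rearrangement invariant spaces}
\author{Claude}
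\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Douglas--Ando theorem to all separable rearrangement
invariant spaces $X$ on $[0,1]$, real or complex, for projections with
diffuse range. Diffuse subspaces include all nonatomic sublattices and all
subspaces of finite codimension. No smoothness, strict convexity or strict
monotonicity is assumed.

If $X$ is not a renorming of some $L_q$, then its diffuse $1$-complemented
subspaces are, up to a unimodular factor, exactly the spaces of functions
measurable with respect to a nonatomic $\sigma$-algebra. If $X$ is a
renorming of $L_q$, they are $1$-complemented also for the usual norm of
$L_q$. In particular they are all isomorphic to $X$, and one
$1$-complemented nonatomic sublattice with a nontrivial weight is enough to
force $X=L_q$.
\end{abstract}

\maketitle

\section{Introduction}

The model for every description of norm-one projections on a function space
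is the following theorem.

\begin{theorem}[Douglas \cite{D}, Ando \cite{A66}; see also \cite{BL}]\label{DA}
Let $1\le p<\infty$, $p\ne2$, and let $R$ be a contractive projection on the
real or complex space $L_p$ of a finite measure. Suppose that the range of
$R$ contains a function which is nonzero a.e. Then there are such a function
$h$ and a $\sigma$-algebra $\Sigma_0$ with
$$
Rx=h\,\frac{\E(x\,\bar h|h|^{p-2}\mid\Sigma_0)}{\E(|h|^p\mid\Sigma_0)}
\qquad(x\in L_p).
$$
\end{theorem}

Conditional expectations are contractive on every separable rearrangement
invariant (r.i.) space, and it is an old problem to find a converse in this
generality. Randrianantoanina's survey \cite{R01} stresses that $L_p$ was the
only nonatomic K\"othe space whose contractive projections had been fully
described, and conjectures that the general description should be in terms of
conditional expectations. It also singles out the weight $h$ as an obstacle:
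attempts to remove the assumption $P1=1$ had not succeeded outside $L_p$.

The earlier results closest to ours are of three kinds. Dodds, Huijsmans and
de Pagter \cite{DHP} described positive projections on ideals of measurable
functions through weighted conditional expectations; this is an algebraic
description, and does not say which weights give norm one. Randrianantoanina
\cite{R95}, building on \cite{KR}, showed that a separable r.i.\ space other
than $L_2$ has no proper $1$-complemented subspace of finite codimension.
Finally, in \cite{R97} she used the theory of Kalton and Wood \cite{KW} to
show that $1$-complemented subspaces of strictly monotone complex sequence
spaces are spanned by disjoint vectors, apart from Hilbert components. She
then proved that in Orlicz and Lorentz sequence spaces not isomorphic to
$\ell_p$ disjoint vectors spanning such a subspace must have constant
modulus.

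Two things stand in the way of a theorem for all r.i.\ spaces. The method of
\cite{KW} needs complex scalars, and its conclusion fails for real ones
\cite{BFL}. Also, the analysis of weights in \cite{R97} depends on explicit
formulas for norming functionals, and by Lindenstrauss's theorem \cite{L72}
the complemented subspaces of general symmetric spaces are very diverse. We
show that both difficulties disappear when the range has no atoms in the
following sense.

Call a nonzero closed subspace $Y$ of $X$ \emph{diffuse} if there are
measurable functions $r_n\colon[0,1]\to\{-1,1\}$ such that
\begin{equation}\label{diffuse}
r_n\to0\ \text{ weak$^*$ in }L_\infty
\quad\text{and}\quad
\dist(r_ny,Y)\to0\ \text{ for every }y\in Y.
\end{equation}
Nonatomic sublattices are diffuse, and so are subspaces of finite
codimension. The condition does not presuppose any lattice structure on $Y$.

\begin{theorem}\label{intro}
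Let $X$ be a real or complex separable r.i.\ space on $[0,1]$ which is not
equal to $L_q$, up to renorming, for any $1\le q<\infty$. A subspace
$Y\subset X$ is diffuse and $1$-complemented if and only if
$$
Y=\{uf:\ f\in X\text{ is supported in $B$ and $\Sigma_0$-measurable}\},
$$
where $B$ has positive measure, $\Sigma_0$ is a nonatomic $\sigma$-algebra
of subsets of $B$, and $|u|=1_B$.
\end{theorem}

Theorem~\ref{main} below also covers the renormings of $L_q$. The same
exceptional spaces occur in the theorem of Kalton and Randrianantoanina
\cite{KR} on surjective isometries, and our result is its counterpart for
projections.

The proof has three steps. In Section~\ref{tensor} we show that $P\otimes I$
is contractive on $X$ over a product space. In Section~\ref{orlicz} we use
norming functionals there to produce Orlicz functions whose modulars are
decreased by $P$, and we show that these modulars determine the norm on the
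range. This replaces explicit formulas for the norm. In Section~\ref{proof}
we deduce that $P$ is contractive on some $L_p$ and then examine the weight.
The multiplicative periodicity which appears at that point was found for
Orlicz sequence spaces in \cite[Theorem~6.1]{R97}.

We do not classify ranges with atoms. In particular, we do not settle whether
every $1$-complemented subspace of a real space with a $1$-unconditional
basis has an unconditional basis \cite{R01}.

\section{Preliminaries}

Throughout, $X$ is a separable r.i.\ space on $I=[0,1]$ with Lebesgue measure
$\lambda$, and $\|1\|=1$; see \cite{LT2}. Thus $X$ is order continuous,
$L_\infty\subset X\subset L_1$, and $X^*$ is an r.i.\ space under the
bilinear pairing $\langle x,g\rangle=\int xg$. We write $x^*$ for the
decreasing rearrangement of $|x|$, $d_x(t)$ for the measure of $\{|x|>t\}$,
and $\sgn x=x/|x|$. The usual bound for dilation operators says that
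\begin{equation}\label{dil}
d_x\le C\,d_z,\ \ C\ge1\quad\Longrightarrow\quad\|x\|\le C\|z\|.
\end{equation}

Let $\Delta=\{-1,1\}^{\mathbb N}$ with its Haar measure $\PP$. We denote by
$\bX$ the copy of $X$ on $I\times\Delta$, and use bold letters for its
elements. Finite sums $\sum x_i\otimes1_{T_i}$ with cylinders $T_i$ are dense
in $\bX$.

By an \emph{Orlicz function} we mean $\Phi(t)=\int_0^t\psi$, where
$\psi\colon[0,\infty)\to[0,\infty)$ is nondecreasing, left continuous, not
identically zero, and $\psi(0)=0$. A function $g$ is a
\emph{$\Phi$-subgradient} at $y$ if
\begin{equation}\label{sub}
gy=|gy|\quad\text{and}\quad\psi(|y|)\le|g|\le\psi(|y|+)\qquad\text{a.e.}
\end{equation}
Equivalently, $\Phi(|z|)\ge\Phi(|y|)+\operatorname{Re}g(z-y)$ a.e.\ for all
scalars $z$. As usual, $g$ \emph{norms} $y\neq0$ if $\|g\|\le1$ and
$\langle y,g\rangle=\|y\|$.

\begin{lemma}\label{comon}
Suppose that $g$ norms $y$, in $X$ or in $\bX$.
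\begin{itemize}
\item[(i)] If $y$ is unbounded, then $g$ is a $\Phi$-subgradient at $y$ for
some Orlicz function $\Phi$.
\item[(ii)] If the distribution of $|y|$ has no atoms in $(0,\infty)$, then
on $\supp y$ the function $g$ is a.e.\ equal to a Borel function of $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $gy=|gy|$. Let $\psi(t)$ be the essential supremum of $|g|$ on
$\{|y|<t\}$, or $0$ if this set is null. Then $|g|\ge\psi(t)$ a.e.\ on
$\{|y|>t\}$. Otherwise we could exchange the values of $|y|$ on two sets of
equal measure and increase $\int|gy|$ without changing $\|y\|$. Hence
\eqref{sub} holds, and $\psi(t)<\infty$ for $t<\|y\|_\infty$. This gives (i).
Since $\psi$ has only countably many jumps, it also gives (ii).
\end{proof}

The \emph{support} of a closed subspace $Y$ is the smallest set $B$ outside
which all its elements vanish. If $P$ is a contractive projection onto $Y$,
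then so is $x\mapsto P(1_Bx)$. As the case $X=L_1$ shows \cite{D}, $P$ itself
need not vanish on functions supported outside $B$. We call $P$
\emph{reduced} if it does.

There is always a bounded function $x_0$ such that $a=Px_0$ has support $B$.
Indeed, choose $x_j$ with $|x_j|\le1$ so that the supports of the $Px_j$
cover $B$. For a.e.\ $s\in B$ the function $t\mapsto\sum_jt^jPx_j(s)$ is
analytic and not identically zero on $(-1,1)$. By Fubini's theorem
$x_0=\sum t^jx_j$ works for a.e.\ $t$. Moreover, for $y\in Y$ the function
$y+ta$ has support $B$ for all but countably many $t$.

We finish with the basic examples of diffuse subspaces. If $Y$ is invariant
under multiplication by the indicators of a nonatomic $\sigma$-algebra
$\Sigma_0$ on its support $B$, take for $r_n$ a $\Sigma_0$-measurable
Rademacher sequence on $B$ and any Rademacher sequence outside $B$. This
covers all closed nonatomic sublattices. If $Y$ has finite codimension, then
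any weak$^*$ null sequence of signs satisfies $\dist(r_nx,Y)\to0$ for every
$x\in X$, because $r_nx\to0$ weakly.

\section{General form of contractive projections with diffuse range}

Here is our main result. Conditional expectations are taken on $B$ and
extended by zero.

\begin{theorem}\label{main}
Let $X$ be a real or complex separable r.i.\ space on $[0,1]$. Let $P$ be a
reduced contractive projection on $X$ whose range $Y$ is diffuse and has
support $B$. Then one of the following holds.
\begin{itemize}
\item[(a)] $Px=u\,\E(\bar ux\mid\Sigma_0)$, where $|u|=1_B$.
\item[(b)] $X=L_q$ up to renorming for some $1\le q<\infty$, the projection
$P$ is contractive for the usual norm of $L_q$, and
$Px=a\,\E(bx\mid\Sigma_0)$ for some functions $a,b$ supported on $B$.
\item[(c)] $X=L_2$ up to renorming, $P$ is an orthogonal projection of $L_2$,
and on $Y$ the norm of $X$ is a constant multiple of the norm of $L_2$.
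\end{itemize}
In cases \textup{(a)} and \textup{(b)}, $\Sigma_0$ is a nonatomic
$\sigma$-algebra of subsets of $B$.
\end{theorem}

Theorem~\ref{intro} follows at once, since the projections in (a) are
contractive on every $X$ and have diffuse range.

\begin{corollary}
Every diffuse $1$-complemented subspace of $X$ is isomorphic to $X$.
\end{corollary}

\begin{proof}
In case (a), $Y$ is isometric to the band of $X$ over $[0,\lambda(B)]$, which
is isomorphic to $X$ by \eqref{dil}. In case (b), $Y$ is isomorphic to
$L_q(\Sigma_0,|a|^q\,d\lambda)$. In case (c), $Y$ is a Hilbert space. It is
infinite dimensional, because $r_ny$ is weakly null and has constant norm.
\end{proof}

Ando \cite{A69} characterized $L_p$ and $c_0$ among Banach lattices of
dimension at least three by the existence of positive contractive projections
onto all closed sublattices. Among r.i.\ spaces a single sublattice suffices,
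up to renorming.

\begin{corollary}
Suppose that $X$ has a $1$-complemented nonatomic closed sublattice which
does not contain the indicator of its support. Then $X=L_q$, up to renorming,
for some $1\le q<\infty$.
\end{corollary}

\begin{proof}
In case (a) the sublattice contains $u$, and hence $|u|=1_B$.
\end{proof}

We also recover the theorem of \cite{R95}.

\begin{corollary}
If $X$ has a proper $1$-complemented subspace $Y$ of finite codimension, then
$X=L_2$ isometrically.
\end{corollary}

\begin{proof}
Here $B=I$. In cases (a) and (b), $\ker P$ is a finite dimensional module
over a nonatomic $\sigma$-algebra, so it is zero. In case (c),
$\dist(r_nx,Y)\to0$ for every $x$. Hence the two norms are proportional on
all of $X$.
\end{proof}

\begin{example}
The words ``up to renorming'' cannot be dropped. Let $q>1$ and
$\Phi(t)=t^q(1+\eps\sin(2\pi\log_2t))$, with $\eps>0$ so small that $\Phi$ is
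convex. On $I\times I$ put $a(s,t)=1$ for $t<\frac12$ and $a(s,t)=2$
otherwise, and let
$$
Px(s,t)=\frac{a(s,t)}{\int a^q}\int_0^1a(s,t')^{q-1}x(s,t')\,dt'.
$$
Since $\psi(ca)=a^{q-1}\psi(c)$ for $c>0$, the subgradient inequality gives
$\int\Phi(|Px|)\le\int\Phi(|x|)$. So $P$ is contractive on the Orlicz space
$L_\Phi$, and it is not of the form (a).
\end{example}

\begin{remark}
Rearrangement invariance is essential. Let $P_0$ be the contractive
projection of \cite{BFL}, which acts on a real space $Z$ with a
$1$-unconditional basis and whose range has no such basis. Applying $P_0$
pointwise gives a contractive projection on the nonatomic lattice $L_2(I;Z)$.
Its range is diffuse, but it is not a weighted conditional expectation.
\end{remark}

For the rest of the paper $P$, $Y$ and $B$ are as in Theorem~\ref{main}. We
fix a bounded $x_0$ such that $a=Px_0$ has support $B$, and we put
$$
Y^\sharp=P^*X^*=(\ker P)^\perp .
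$$
Since $P$ is reduced, all elements of $Y^\sharp$ are supported in $B$.

\section{Extension of the projection to a product space}\label{tensor}

Diffuseness enters the proof mainly through the next result.

\begin{proposition}\label{ext}
The operator $P\otimes I$ extends to a contractive projection on $\bX$.
\end{proposition}

For the proof we sample functions on $I\times\Delta$ along graphs of maps
from $I$ to $\Delta$.

\begin{lemma}\label{sample}
There are measurable maps $\tau_n\colon I\to\Delta$ such that the operators
$S_n\bx(s)=\bx(s,\tau_n(s))$, defined on the algebraic tensor product
$X\otimes C(\Delta)$, satisfy
\begin{itemize}
\item[(i)] $\|S_n\bx\|\to\|\bx\|$ for every $\bx\in X\otimes C(\Delta)$;
\item[(ii)] $\dist(S_n\by,Y)\to0$ for every $\by\in Y\otimes C(\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix dense sequences $(h_l)$ in $L_1$ and $(y_l)$ in $Y$. We take
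$\tau_n=(r_{k_1},\dots,r_{k_n},1,1,\dots)$ and choose $k_1,\dots,k_n$
successively. Let $w$ be a product of some of the signs already chosen,
possibly the empty product. By \eqref{diffuse}, as $k\to\infty$,
$$
\int r_kwh_l\to0,\qquad\limsup_k\dist(r_kwy_l,Y)\le\dist(wy_l,Y).
$$
So we can arrange that $|\int wh_l|<1/n$ and $\dist(wy_l,Y)<1/n$ for all
$l\le n$ and all nonempty products $w$ of $r_{k_1},\dots,r_{k_n}$. Walsh
polynomials are dense in $C(\Delta)$. Hence (ii) holds, and
$f\circ\tau_n\to\int f\,d\PP$ weak$^*$ for each $f\in C(\Delta)$.

Let $\bx=\sum x_i\otimes f_i$, with $x_i$ simple and $f_i$ locally constant.
Then $\bx$ and all $S_n\bx$ take values in one finite set, and the measures
of the level sets of $S_n\bx$ converge to those of $\bx$. This gives (i) for
such $\bx$. The general case follows because both $\|x\otimes f\|$ and
$\|S_n(x\otimes f)\|$ are at most $\|x\|\,\|f\|_\infty$.
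\end{proof}

Fix a free ultrafilter on $\mathbb N$; limits of pairings below are taken
along it. By Lemma~\ref{sample}(i), each bounded sequence $(g_n)$ in $X^*$
defines a function $\Lambda(g_n)\in\bX^*$ through
$$
\langle\bx,\Lambda(g_n)\rangle=\lim_n\langle S_n\bx,g_n\rangle,
\qquad\|\Lambda(g_n)\|\le\limsup_n\|g_n\|.
$$
The map $\Lambda$ is linear, and
$\Lambda((f\circ\tau_n)g_n)=f\Lambda(g_n)$ for $f\in C(\Delta)$. If all $g_n$
are supported in $B$, then $\Lambda(g_n)$ is supported in $B\times\Delta$.

\begin{proof}[Proof of Proposition~\ref{ext}]
Let $T_i$ be the cylinders determined by the first $k$ coordinates, and let
$$
\bx=\sum_i x_i\otimes1_{T_i},\qquad\by_0=\sum_i Px_i\otimes1_{T_i}.
$$
We must prove that $\|\by_0\|\le\|\bx\|$. After adding small multiples of
$x_0$ to the $x_i$ we may assume that each $Px_i$ has support $B$.

Fix $\delta>0$. Choose a continuous $c\colon\Delta\to[1,1+\delta]$ which has
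an atomless distribution and does not depend on the first $k+2$ coordinates.
Put $\by=c\,\by_0$. Then $\supp\by=B\times\Delta$, the distribution of
$|\by|$ has no atoms in $(0,\infty)$, and $\by$ does not depend on the
coordinates $k+1$ and $k+2$. By Lemma~\ref{comon}(ii),
\begin{equation}\label{indep}
\begin{gathered}
\text{on $B\times\Delta$, no norming functional of $\by$}\\
\text{depends on the coordinates $k+1$ and $k+2$.}
\end{gathered}
\end{equation}

Let $C_1,\dots,C_m$ be the cylinders determined by the first $k+2$
coordinates, and let $M_{j,n}$ be multiplication by $1_{C_j}\circ\tau_n$. For
$\eps\in\{-1,1\}^m$ define the contractions
$$
A_{\eps,n}=\Bigl(\sum_i\eps_iM_{i,n}\Bigr)P\Bigl(\sum_j\eps_jM_{j,n}\Bigr),
\qquad
A_n=2^{-m}\sum_\eps A_{\eps,n}=\sum_jM_{j,n}PM_{j,n}.
$$
Put $y_n=S_n\by$. Lemma~\ref{sample}(ii), applied to
$(\sum_j\eps_j1_{C_j})\by$, gives
\begin{equation}\label{almost}
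\|A_{\eps,n}y_n-y_n\|\to0\qquad\text{for every }\eps .
\end{equation}
Choose integers $N_n\to\infty$ with $N_n\|A_ny_n-y_n\|\to0$. Let $g_n^0$ norm
$y_n$, and put $g_n=N_n^{-1}\sum_{0\le l<N_n}(A_n^*)^lg_n^0$. Then
$$
\|g_n\|\le1,\qquad\langle y_n,g_n\rangle\to\|\by\|,\qquad
\|A_n^*g_n-g_n\|\to0 .
$$
Together with \eqref{almost}, this shows that $\bg=\Lambda(g_n)$ and all
$\bg_\eps=\Lambda(A_{\eps,n}^*g_n)$ norm $\by$.

Let $\be_{ij}=\Lambda(M_{i,n}P^*M_{j,n}g_n)$. This function is supported in
$B\times C_i$, and
$$
\bg_\eps=\sum_{i,j}\eps_i\eps_j\be_{ij},\qquad\bg=\sum_j\be_{jj}.
$$
For $i\ne j$ the sum $\be_{ij}+\be_{ji}$ is the average of
$\eps_i\eps_j\bg_\eps$ over $\eps$. By \eqref{indep} it does not depend on
the coordinates $k+1$ and $k+2$. These coordinates take four values, whereas
the sum is supported in $B\times(C_i\cup C_j)$. So it vanishes, and therefore
$\be_{ij}=0$. We conclude that
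$$
\Lambda(P^*M_{j,n}g_n)=\be_{jj}=1_{C_j}\bg .
$$
Consequently, for $z\in\ker P$,
$$
\langle z\otimes1_{C_j},\bg\rangle
=\lim_n\langle z,P^*M_{j,n}g_n\rangle=0 .
$$
Hence $\langle\bx-\by_0,\bg\rangle=0$, and
$$
\|\by_0\|\le\|\by\|=\langle\by,\bg\rangle
\le|\langle\bx,\bg\rangle|+\delta\|\by_0\|\le\|\bx\|+\delta\|\by_0\|.
$$
Now let $\delta\to0$.
\end{proof}

We denote the range of $P\otimes I$ by $\bY$. It contains $y\otimes1_T$ for
every $y\in Y$ and every Borel set $T\subset\Delta$.

\section{Orlicz functions attached to the projection}\label{orlicz}

Let $\mathcal D$ be the set of linear combinations of $x_0$ and indicators of
dyadic intervals with rational (or complex rational) coefficients. We call an
Orlicz function $\Phi$ \emph{admissible} if for every $y\in P\mathcal D$ some
element of $Y^\sharp$ is a $\Phi$-subgradient at $y$.

Enumerate $P\mathcal D=\{y_1,y_2,\dots\}$. Given $0<\eta<1$, take a set
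$T\subset\Delta$ of measure $\eta$. By order continuity there are disjoint
sets $T_i\subset T$ of positive measure with
$\sum_i\|y_i\otimes1_{T_i}\|\le\eta$. Put
$$
\bu_\eta=\sum_iy_i\otimes1_{T_i}\in\bY .
$$
Since $P\mathcal D$ contains all rational multiples of $a$, the function
$|\bu_\eta|$ takes values in every subinterval of $(0,\infty)$ with positive
probability.

\begin{lemma}\label{tangent}
If $\bw\in\bY$ coincides with $\bu_\eta$ on $I\times T$, then some norming
functional of $\bw$ is a $\Phi$-subgradient at $\bw$ for an admissible
$\Phi$. In particular, admissible functions exist.
\end{lemma}

\begin{proof}
Apply $(P\otimes I)^*$ to any norming functional of $\bw$. By
Proposition~\ref{ext} we get a norming functional $\bg$ which annihilates
$z\otimes1_{T_i}$ for all $z\in\ker P$ and all $i$. By Lemma~\ref{comon}(i),
$\bg$ is a $\Phi$-subgradient at $\bw$ for some $\Phi$. Its average over
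$T_i$ in the second variable belongs to $Y^\sharp$. This average is a
$\Phi$-subgradient at $y_i$, since the subgradients at a point form a closed
convex set.
\end{proof}

\begin{lemma}\label{modular}
If $\Phi$ is admissible, then
\begin{equation}\label{mod}
\int\Phi(|Px|)\le\int\Phi(|x|)\qquad\text{for all }x\in X .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\mathcal D$ let $g\in Y^\sharp$ be a $\Phi$-subgradient at $Px$.
Integrate $\Phi(|x|)\ge\Phi(|Px|)+\operatorname{Re}g(x-Px)$ and use
$\langle x-Px,g\rangle=0$. A bounded $x$ is the a.e.\ limit of a uniformly
bounded sequence from $\mathcal D$, and an arbitrary $x$ is the limit of its
truncations. In both cases the approximations converge in $X$ and the right
side of \eqref{mod} converges. Along a subsequence their images under $P$
converge a.e., and Fatou's lemma applies to the left side.
\end{proof}

The next proof uses the fixed point argument by which Lindenstrauss and
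Tzafriri found $\ell_p$ in Orlicz sequence spaces \cite[Section~4.a]{LT1}.

\begin{lemma}\label{Lp}
There is $1\le p\le\infty$ such that $\|Px\|_p\le\|x\|_p$ for all
$x\in X\cap L_p$.
\end{lemma}

\begin{proof}
Suppose that $p=\infty$ fails. Then there are $\theta>1$, $C<\infty$ and $x$
with $|x|\le1$ such that $\lambda\{|Px|>\theta\}=1/C$. If $\Phi$ is
admissible, then \eqref{mod}, applied to $tx$, gives
$\Phi(\theta t)\le C\Phi(t)$ for all $t>0$. In particular $\Phi(1)>0$.

Let $K$ be the set of Orlicz functions $\Psi$ with $\Psi(1)=1$ which satisfy
$\Psi(\theta t)\le C\Psi(t)$ for all $t$, and \eqref{mod} for all bounded
$x$. It is nonempty and convex. By Fatou's lemma and the Arzel\`a--Ascoli
theorem it is compact for locally uniform convergence. For $c>0$ the map
$\Psi\mapsto\Psi(c\,\cdot)/\Psi(c)$ is continuous from $K$ to $K$. By the
Schauder--Tychonoff theorem it has a fixed point $\Psi_n$ for
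$c=2^{2^{-n}}$. A limit point $\Psi$ of $(\Psi_n)$ satisfies
$\Psi(ct)=\Psi(c)\Psi(t)$ whenever $\log_2c$ is a dyadic rational, and hence
for all $c>0$. Thus $\Psi(t)=t^p$ with $1\le p<\infty$. This proves the
inequality for bounded $x$, and truncation gives the general case.
\end{proof}

The last lemma of this section leads from the modulars back to the norm.

\begin{lemma}\label{determine}
Let $\bv_0,\bv_1$ be finite sums of functions $y\otimes1_S$ with $y\in Y$.
If $\int\Phi(|\bv_0|)=\int\Phi(|\bv_1|)$ for every admissible $\Phi$, then
$\|\bv_0\|=\|\bv_1\|$.
\end{lemma}

\begin{proof}
We differentiate the norm along a path with the help of norming functionals,
as in \cite[Theorem~4.3]{KR}. Our path, however, is linear in the
distribution function.

Fix $\eta$. For $0\le\theta\le1$ divide $\Delta\setminus T$ into two parts of
measures $(1-\eta)(1-\theta)$ and $(1-\eta)\theta$. Put compressed copies of
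$\bv_0$ and $\bv_1$ on these parts and add $\bu_\eta$. We obtain
$\bw_\theta\in\bY$ with distribution function
$$
d_\theta=d_{\bu_\eta}+(1-\eta)\bigl((1-\theta)d_{\bv_0}+\theta d_{\bv_1}\bigr).
$$
The function $n(\theta)=\|\bw_\theta\|$ is continuous on $[0,1]$ by order
continuity, and locally Lipschitz on $(0,1)$ by \eqref{dil}.

Fix $\theta\in(0,1)$ at which $n$ is differentiable. Let $\bg$ and $\Phi$ be
given by Lemma~\ref{tangent} for $\bw_\theta$, and put
$G(s)=\int_0^s\bg^*$. For every $\theta'$,
\begin{equation}\label{support}
n(\theta')\ge\int_0^1\bw_{\theta'}^*\,\bg^*=\int_0^\infty G(d_{\theta'}(t))\,dt,
\end{equation}
with equality at $\theta'=\theta$.

The function $d_\theta$ is strictly decreasing, thanks to $\bu_\eta$. So for
all but countably many $t>0$, the function $\psi$ is continuous at $t$ and
$\bg^*$ is continuous at $d_\theta(t)$. For such $t$ we have
$|\bg|\ge\psi(t)$ on $\{|\bw_\theta|>t\}$ and $|\bg|\le\psi(t)$ on its
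complement. Hence $G'(d_\theta(t))=\psi(t)$.

We have $|d_{\theta'}-d_\theta|\le C|\theta'-\theta|\,d_\theta$ with
$C=1/\min(\theta,1-\theta)$. Since $G$ is concave, for $\theta'$ near
$\theta$ the difference quotients of $G(d_{\theta'}(t))$ are dominated by the
integrable function $2C\,G(d_\theta(t))$. We may therefore differentiate the
right side of \eqref{support} at $\theta$, and we get
\begin{align*}
n'(\theta)&=(1-\eta)\int_0^\infty\psi(t)\bigl(d_{\bv_1}(t)-d_{\bv_0}(t)\bigr)\,dt\\
&=(1-\eta)\Bigl(\int\Phi(|\bv_1|)-\int\Phi(|\bv_0|)\Bigr)=0 .
\end{align*}
Both modulars here are finite, because
$\int\Phi(|\bw_\theta|)\le\langle\bw_\theta,\bg\rangle$. Thus $n(0)=n(1)$.
As $\eta\to0$, these numbers tend to $\|\bv_0\|$ and $\|\bv_1\|$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Consider the following two properties.
\begin{itemize}
\item[(W)] There is a $\sigma$-algebra $\Sigma_0$ of subsets of $B$ such that
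$P$ commutes with multiplication by $1_A$ for $A\in\Sigma_0$, and $y/a$ is
$\Sigma_0$-measurable for every $y\in Y$.
\item[(Per)] There are $\gamma>1$ and $1\le q<\infty$ such that
$\Phi(\gamma t)=\gamma^q\Phi(t)$ for all $t>0$ and all admissible $\Phi$.
\end{itemize}
Theorem~\ref{main} will follow from three lemmas.

\begin{lemma}\label{dich}
Either \textup{(W)} holds, or $P$ is contractive for the norm of $L_2$ and
every admissible $\Phi$ is a multiple of $t^2$.
\end{lemma}

\begin{lemma}\label{weight}
If \textup{(W)} holds, then $\Sigma_0$ is nonatomic and
$Px=a\,\E(bx\mid\Sigma_0)$ for some function $b$. Moreover, either $P$ has
the form \textup{(a)} of Theorem~\ref{main}, or \textup{(Per)} holds.
\end{lemma}

\begin{lemma}\label{per}
If \textup{(Per)} holds, then $X=L_q$ up to renorming, and $P$ is contractive
for the norm of $L_q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
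If (W) holds, then Lemmas~\ref{weight} and~\ref{per} give (a) or (b).
Otherwise, by Lemma~\ref{dich}, all admissible functions are multiples of
$t^2$. So (Per) holds with $q=2$, and Lemma~\ref{per} shows that $X=L_2$ and
that $P$ is orthogonal. By Lemma~\ref{determine}, two elements of $Y$ with
equal norms in $L_2$ have equal norms in $X$. This is (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dich}]
Let $p$ be given by Lemma~\ref{Lp}. If $p<\infty$, then $P$ extends from
$X\cap L_p$ to a contractive projection on $L_p$. It acts in $L_p(B)$, and
its range contains $a$. For $p\ne2$, Theorem~\ref{DA} gives (W) for bounded
arguments of $P$, and (W) follows by density.

Let $p=\infty$. Then $P^*$ is contractive for the norm of $L_1$ and extends
to a contractive projection $R$ on $L_1$. Since $P$ is reduced and has range
supported in $B$, the projection $R$ acts in $L_1(B)$. Fix an admissible
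$\Phi$. For $c\in\mathbb N$ the space $Y^\sharp$ contains a
$\Phi$-subgradient at $ca$, and the supports of these subgradients cover $B$.
So the range of $R$ has support $B$, and Theorem~\ref{DA} applies to $R$.
Taking adjoints, we get
$Px=\overline{\sgn h}\;\E(hx\mid\Sigma_0)/\E(|h|\mid\Sigma_0)$ for bounded
$x$. This again gives (W).

It remains to prove (W) when $p=2$ and some admissible $\Phi$ is not a
multiple of $t^2$. Now $P$ extends to the orthogonal projection onto a
subspace $H\subset L_2(B)$, and by truncation \eqref{mod} holds on $L_2$. Let
$h(t)$ be the minimizer of $r\mapsto\frac12(r-t)^2+\Phi(r)$ on $[0,\infty)$.
Then $h(0)=0$ and the map $z\mapsto h(|z|)\sgn z$ is $1$-Lipschitz. The
function $h$ is not linear, because $\psi$ is not.

For $y\in H$ the function $h(|y|)\sgn y$ is the unique minimizer of
$$
x\longmapsto\tfrac12\|x-y\|_2^2+\int\Phi(|x|)
$$
on $L_2$. Replacing $x$ by $Px$ increases neither term. Hence
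\begin{equation}\label{prox}
h(|y|)\sgn y\in H\qquad\text{for all }y\in H .
\end{equation}
We may replace $h(t)$ by $\int h(ct)\rho(c)\,dc$, where $\rho$ is a smooth
probability density concentrated near $1$. This preserves \eqref{prox}, the
Lipschitz property and nonlinearity, and it makes $h$ smooth on $(0,\infty)$.

We next differentiate, in the spirit of \cite{BL}. Let $y,v\in H$ with
$\supp y=B$. By dominated convergence the map in \eqref{prox} has a
derivative in $L_2$ at $y$ in the direction $v$, and this derivative lies in
$H$. For real scalars it equals $m(|y|)v$ with $m=h'$. For complex scalars we
combine the directions $v$ and $iv$ to isolate the complex linear part of the
derivative. This gives $m(|y|)v\in H$ with $m(t)=\frac12(h'(t)+h(t)/t)$. In
both cases $m$ is bounded, continuous and real on $(0,\infty)$. It is not
constant, since $h$ is not linear and $h(0+)=0$.

Let $\Sigma_0$ consist of the sets $A\subset B$ for which multiplication by
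$1_A$ commutes with $P$. A bounded real multiplier which preserves $H$
commutes with $P$, and so do its spectral projections. Therefore $m(c|y|)$ is
$\Sigma_0$-measurable for all $c>0$ and all $y\in H$ with support $B$. The
group $\Gamma=\{\gamma>0:m(\gamma\,\cdot)=m\}$ is closed and proper, hence
discrete. The functions $m(c\,\cdot)$ with $c$ rational separate the points
of $(0,\infty)/\Gamma$. So the class of $|y|$ modulo $\Gamma$ is
$\Sigma_0$-measurable.

Let $v\in H$, and choose nonzero real $t_k\to0$ with $\supp(a+t_kv)=B$. The
class of $|1+t_kv/a|=|a+t_kv|/|a|$ is $\Sigma_0$-measurable. At each point
this function tends to $1$, so for large $k$ it is the representative of its
class nearest to $1$. Thus
$$
\operatorname{Re}(v/a)=\lim_k\frac{|1+t_kv/a|-1}{t_k}
$$
is $\Sigma_0$-measurable. In the complex case the same holds for $iv$. So
$v/a$ is $\Sigma_0$-measurable, and (W) follows by density.
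\end{proof}

\begin{proof}[Proof of Lemma~\ref{weight}]
Suppose that $A$ is an atom of $\Sigma_0$, and let $y=1_Aa$. Then $1_AY$ is
spanned by $y$, so the distance from $r_ny$ to this line tends to $0$. This
is impossible, since $r_ny$ is weakly null and has constant norm. Thus
$\Sigma_0$ is nonatomic.

Write $\E$ for $\E(\,\cdot\mid\Sigma_0)$. For $g\in Y^\sharp$, $x\in X$ and
$A\in\Sigma_0$ we have $\int_Axg=\int_A(Px)g$. Therefore
\begin{equation}\label{cond}
\E(xg)=(Px/a)\,\E(ag).
\end{equation}
Since $x$ is arbitrary, it follows that $g\,\E(ag')=g'\,\E(ag)$ for
$g,g'\in Y^\sharp$. Subgradients $g_c\in Y^\sharp$ at $ca$, $c\in\mathbb N$,
satisfy $ag_c\ge0$, and their supports cover $B$. So we may define $b$ on $B$
by putting $b=g_c/\E(ag_c)$ on $\{\E(ag_c)>0\}$. Then
$$
ab>0\ \text{ on }B,\qquad\E(ab)=1,\qquad g=\E(ag)\,b\ \text{ for all }
g\in Y^\sharp,
$$
and \eqref{cond} gives $Px=a\,\E(bx)$.

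Let $\nu$ be the conditionally independent coupling on $B\times B$, defined
by $\int f(s)f'(s')\,d\nu=\int_B\E f\,\E f'\,d\lambda$. A function $f$ is
$\Sigma_0$-measurable exactly when $f(s)=f(s')$ for $\nu$-a.e.\ $(s,s')$. Let
$F\subset(0,\infty)^2$ be the support of the distribution under $\nu$ of
$$
(\gamma,\beta)=\Bigl(\frac{|a(s)|}{|a(s')|},\ \frac{|b(s)|}{|b(s')|}\Bigr).
$$
The set $F$ does not depend on any choice of Orlicz function.

Let $\Phi$ be admissible. For each rational $c>0$ there is a
$\Sigma_0$-measurable function $\kappa_c$ with
$\psi(c|a|)\le\kappa_c|b|\le\psi(c|a|+)$ on $B$. Hence for $\nu$-a.e.\
$(s,s')$ the inequalities
$$
\psi(\gamma t)\le\beta\psi(t+),\qquad\beta\psi(t)\le\psi(\gamma t+)
$$
hold on the dense set of points $t=c|a(s')|$. By monotonicity and left
continuity, $\psi(\gamma t)=\beta\psi(t)$ for all $t>0$. Integrating, we
obtain
\begin{equation}\label{period}
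\Phi(\gamma t)=\gamma\beta\,\Phi(t)\qquad(t>0).
\end{equation}
This is a closed condition on $(\gamma,\beta)$. So it holds for every
$(\gamma,\beta)\in F$ and every admissible $\Phi$.

Suppose that $\gamma=1$ on $F$. Then $\beta=1$ by \eqref{period}, so $|a|$
and $|b|$ are $\Sigma_0$-measurable. It follows that $ab=\E(ab)=1$, and
$Px=u\,\E(\bar ux)$ with $u=\sgn a$.

Otherwise, by the symmetry of $\nu$, the set $F$ contains a point with
$\gamma>1$. Define $q$ by $\gamma^q=\gamma\beta$. Convexity of $\Phi$ gives
$q\ge1$, and (Per) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{per}]
If $\Phi$ is admissible, then $\int_1^\gamma\Phi(ct)c^{-q-1}\,dc$ is a
positive multiple of $t^q$. Apply \eqref{mod} to $cx$ and integrate in $c$.
This gives $\|Px\|_q\le\|x\|_q$.

Let $f\neq0$ be a simple function on $\Delta$ with values in
$\{0\}\cup\{\gamma^j:j\in\mathbb Z\}$. By (Per),
$$
\int\Phi(|a\otimes f|)=\|f\|_q^q\int\Phi(|a|)
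$$
for every admissible $\Phi$. By Lemma~\ref{determine}, for such $f$ the norm
$\|a\otimes f\|$ depends only on $\|f\|_q$. Choose $j$ with
$\gamma^j\le\|f\|_q\le\gamma^{j+1}$. There is a function with the same
$L_q$-norm as $f$ which takes only the values $\gamma^j$ and $\gamma^{j+1}$.
Hence $\gamma^j\|a\|\le\|a\otimes f\|\le\gamma^{j+1}\|a\|$. Rounding to powers
of $\gamma$, we conclude that
\begin{equation}\label{equiv}
\gamma^{-2}\|a\|\,\|f\|_q\le\|a\otimes f\|\le\gamma^2\|a\|\,\|f\|_q
\end{equation}
for all simple $f$.

Finally, choose $\eps>0$ and a set $A$ of positive measure on which
$|a|\ge\eps$. By \eqref{dil} and Proposition~\ref{ext},
$$
\eps\lambda(A)\,\|f\|_X\le\|a\otimes f\|=\|(P\otimes I)(x_0\otimes f)\|
\le\|x_0\|_\infty\|f\|_X .
$$
Together with \eqref{equiv}, this shows that the norms of $X$ and $L_q$ are
equivalent on simple functions. These are dense in both spaces, so $X=L_q$.
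\end{proof}

\end{document}
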